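# The optimal exponent for approximating sets defined by mod-$p$ conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers and Karam proved that a subset of $S^n$, where $S\subseteq\mathbb F_p$, defined by any number of mod-$p$ linear conditions can be approximated from inside, to within density $\varepsilon$, by a number of conditions quasipolynomial in $1/\varepsilon$. We show that $O_p\big((\log(1/\varepsilon))^{(p-1)(p+3)/4}\big)$ conditions suffice, and that this exponent is optimal for every $p\ge5$. We also prove their conjecture on approximation from outside by a subsystem, with the optimal bound $\Theta_p\big((\log(1/\varepsilon))^{p-1}\big)$.

## 1. Introduction

Let $p$ be a prime, let $S\subseteq\mathbb F_p$ have at least two elements, and let $0<\varepsilon\le 1/10$. Throughout,
$$D=p-1,\qquad q=|S|-1,\qquad L=\log(1/\varepsilon).$$
All implied constants depend only on $p$, and $\mu$ is the uniform probability measure on $S^n$.

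A *condition* $(\phi,E)$ is a requirement $\phi(x)\in E$, where $\phi$ is a linear form on $\mathbb F_p^n$ and $E\subseteq\mathbb F_p$. We study the least numbers $K_{\rm in}$ and $K_{\rm out}$, depending on $p,S,\varepsilon$, such that the following hold for every $n$ and every system of conditions with solution set $V\subseteq S^n$.

- Some system of at most $K_{\rm in}$ conditions has a solution set $U\subseteq V$ with $\mu(V\setminus U)\le\varepsilon$.
- Some *subsystem* of at most $K_{\rm out}$ of the given conditions has a solution set $U\supseteq V$ with $\mu(U\setminus V)\le\varepsilon$.

### Previous results

The main theorem of Gowers and Karam [5, Theorem 1.2] is that $K_{\rm in}$ is finite. They report the estimate
$$K_{\rm in}\le 2^{16p^8(\log(2/\varepsilon))^2},$$
and I know of no later improvement. They conjecture that $K_{\rm out}$ is finite [5, Conjecture 7.2]. They also ask whether $K_{\rm in}=O(L)$, even for $S=\mathbb F_p$ [5, Question 7.1].

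Polylogarithmic bounds were available in two special cases.

- For $S=\mathbb F_p$, the bound $(pL)^p$ is stated in [5, Proposition 1.3]. The count in that proof gives $p^{pL}$, but its rank argument, combined with the linear-algebraic sparsification of Jansen and Pieterse [7], gives $O(L^{p-1})$.
- For Boolean constraints that each involve boundedly many variables, there is the theory of DNF sparsification; see Gopalan, Meka and Reingold [4].

### New results

Put
$$\gamma=\max_{t\in\mathbb Z_{\ge0}}t(D-qt)\le\frac{D^2}{4q},\qquad \kappa=D+\frac{D^2}4=\frac{(p-1)(p+3)}4 .$$

**Theorem 1.** *For all $p$ and $S$,*
$$K_{\rm in}=O(L^{D+\gamma}),\qquad\text{and in particular}\qquad K_{\rm in}=O(L^{\kappa}).$$

**Theorem 2.** *Let $S$ be an arithmetic progression, and let $s\ge1$ be an integer with $h:=D-qs\ge2$. Then*
$$K_{\rm in}\gg (L/\log L)^{h(s+1)+s}.$$

For $p\ge5$ and $|S|=2$, take $s=h=D/2$. The two theorems then give
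$$\boxed{\ (L/\log L)^{(p-1)(p+3)/4}\ \ll\ K_{\rm in}\ \ll\ L^{(p-1)(p+3)/4}.\ }$$
So for $p\ge5$ the best bound in the Gowers–Karam theorem that is valid for all alphabets is $L^{\kappa+o(1)}$, and the Boolean cube attains it. For other arithmetic progressions and $p\geq5$, the choice $s=\lfloor D/2q\rfloor$ (or Theorem 3, if this is $0$) places the exponent between $D^2/4q$ and $D^2/4q+D$.

**Theorem 3.** *For all $p$ and $S$ we have $K_{\rm out}=\Theta(L^{p-1})$ and $K_{\rm in}\gg L^{p-1}$. If $p\le3$ or $S=\mathbb F_p$, then $K_{\rm in}=\Theta(L^{p-1})$.*

This proves Conjecture 7.2 of [5] and answers Question 7.1 negatively for every odd $p$. It also shows that, on the Boolean cube with $p\ge5$, internal approximation has a strictly larger exponent than external approximation.

The method also gives the following corollary. Under the same hypothesis Karam [8] proved the bound $O(N^{-c/\log\log N})$ and asked for a negative power of $N$.

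**Corollary 4.** *Let $1\le r\le p-1$, and let $(\phi_i,E_i)$, $i\in[N]$, be conditions with $|E_i|\le r$. Suppose that $\phi_i-\phi_j$ has more than $2\lfloor(r-1)/q\rfloor$ nonzero coefficients whenever $i\ne j$. Then the solution set has density $O(N^{-c})$ for some $c=c(p)>0$.*

I do not remove the power of $\log L$ between the boxed bounds, and I do not treat the group and polynomial variants in [5].

### Conventions

Applying an invertible affine map to $S$ changes neither $K_{\rm in}$ nor $K_{\rm out}$. We use the Cauchy–Davenport theorem in the form
$$|\lambda_1S+\dots+\lambda_tS|\ge\min(p,\,qt+1)\qquad(\lambda_1,\dots,\lambda_t\in\mathbb F_p\setminus\{0\}).\tag{1}$$
In particular, an affine form involving at least $D$ variables takes every value, even on $\{0,1\}^n$. It follows, as in [5, Proposition 2.5], that
$$\text{an affine form with a zero in $S^n$ vanishes on a set of density at least }p^{-D}.\tag{2}$$
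Indeed, this is clear if the form involves at most $D$ variables. Otherwise, condition on all but $D$ of them.

## 2. Reduction to sparse forms

Gowers and Karam decompose the forms into a low-rank part and a part with $O(L)$ nonzero coefficients. We need the second part to have $O(1)$ nonzero coefficients. Dichotomies of this kind were used by Grigoriev and Razborov [6] and by Chattopadhyay and Wigderson [3]; see also [2]. The Fourier estimate with disjoint bases is in the style of Alon, Linial and Meshulam [1].

We discard all conditions with $E=\mathbb F_p$.

**Lemma 5.** *There is a positive integer $w=w(p)$ such that every system satisfies one of the following.*

*(a) Some subsystem of $O(L)$ conditions has a solution set of density at most $\varepsilon$.*

*(b) There is a space $W$ of linear forms, of dimension $O(L)$, such that every form of the system is the sum of an element of $W$ and a form with at most $w$ nonzero coefficients.*

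*Proof.* Let $\omega=e^{2\pi i/p}$. Choose $\theta=\theta(p)\in(0,1)$ with $|\mathbb E_{a\in S}\,\omega^{\lambda a}|\le\theta$ for all $\lambda\neq0$ and all $S$ with $|S|\ge2$. Choose $w$ with $(p-1)\theta^w\le1/p$.

Call conditions $(\phi_1,E_1),\dots,(\phi_t,E_t)$ of the system *spread* if there are disjoint $t$-element sets $B_1,\dots,B_w\subseteq[n]$ such that, for each $b$, the coefficient matrix $M_b$ of $\phi_1,\dots,\phi_t$ on $B_b$ is invertible. The empty list is spread.

Given a spread list, choose $a_i\notin E_i$. Every Fourier coefficient of the indicator of $\mathbb F_p\setminus\{a_i\}$ has modulus at most $1-1/p$. Write $|\cdot|$ for the Hamming weight of a vector. Fourier expansion and the AM–GM inequality give
$$
\begin{aligned}
\mu\{x:\phi_i(x)\ne a_i\text{ for all }i\}
&\le(1-1/p)^t\sum_{\xi\in\mathbb F_p^t}\prod_{b=1}^w\theta^{|\xi M_b|}\\
&\le(1-1/p)^t\,\frac1w\sum_{b=1}^w\sum_{\xi\in\mathbb F_p^t}\theta^{w|\xi M_b|}\\
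&=(1-1/p)^t\big(1+(p-1)\theta^w\big)^t\ \le\ (1-p^{-2})^t .
\end{aligned}
$$
So (a) holds if there is a spread list of length $\lceil p^2L\rceil$.

Otherwise there is a spread list of some length $t<\lceil p^2L\rceil$, and none of length $t+1$. Put $B=\bigcup_b B_b$. Let $W$ be spanned by $\phi_1,\dots,\phi_t$ and the coordinates $x_j$ with $j\in B$.

Let $\phi$ be a form of the system. For each $b$, subtract from $\phi$ a combination of $\phi_1,\dots,\phi_t$ to obtain a form $\phi^{(b)}$ whose coefficients on $B_b$ vanish. Suppose every $\phi^{(b)}$ has at least $w$ nonzero coefficients outside $B$. Then we can choose distinct $j_1,\dots,j_w\notin B$ such that $\phi^{(b)}$ has a nonzero coefficient at $j_b$. The sets $B_b\cup\{j_b\}$ show that adding $\phi$ gives a spread list of length $t+1$, a contradiction. So some $\phi^{(b)}$ has fewer than $w$ nonzero coefficients outside $B$, which proves (b). ∎

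In case (a), the subsystem is an external approximation and the single condition $(0,\emptyset)$ is an internal one. **For the upper bounds we may therefore assume (b).**

Let $m=\dim W$, and let $\pi:\mathbb F_p^n\to\mathbb F_p^m$ be given by a basis of $W$. We treat $y=\pi(x)$ as an independent variable and work in
$$X=\mathbb F_p^m\times S^n .$$
For $B\subseteq X$, put $B^*=\{x\in S^n:(\pi(x),x)\in B\}$.

The *support* of a polynomial in $(y,x)$ is the set of $j$ such that $x_j$ occurs in it. The polynomial is *sparse* if its support has size at most $w$. There is no restriction on the $y$-variables. For a family $\mathcal H$ of affine forms in $(y,x)$, let
$$\operatorname{Sol}(\mathcal H)=\{(y,x)\in X: g(y,x)\ne0\text{ for all }g\in\mathcal H\}.$$
The set $\operatorname{Sol}(\mathcal H)^*$ is defined by at most $|\mathcal H|$ conditions.

For each condition $(\phi,E)$ of the given system, fix a decomposition $\phi(x)=\ell(\pi(x))+\sigma(x)$ as in (b). Let $\mathcal G$ consist of all the resulting forms $\ell(y)+\sigma(x)-a$ with $a\notin E$. These forms are sparse, and
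$$V=\operatorname{Sol}(\mathcal G)^*.$$

## 3. Two lemmas about cubes

Fix
$$k=w\lceil p^w(L+m\log p)\rceil .$$
Then $k=O(L)$ and $k\ge\max(m,w)$.

A *cube* is a subset $C\subseteq X$ obtained by fixing all of $y$ and some of the coordinates $x_j$. Write $\operatorname{fix}(C)$ for the set of these indices $j$. We call $C$ a *$k$-cube* if $|\operatorname{fix}(C)|\le k$. Let $\operatorname{Int}(\mathcal H)$ be the union of the $k$-cubes contained in $\operatorname{Sol}(\mathcal H)$.

**Lemma 6.** *For every family $\mathcal H$ of sparse affine forms,*
$$\mu\big((\operatorname{Sol}(\mathcal H)\setminus\operatorname{Int}(\mathcal H))^*\big)\le\varepsilon .$$

*Proof.* Fix $y$ and let $x\in S^n$ be uniform. We maintain a cube $C$ containing $(y,x)$, starting from $\{y\}\times S^n$. In each round, stop if $C\subseteq\operatorname{Sol}(\mathcal H)$. Otherwise choose $g\in\mathcal H$ with a zero in $C$, reveal and fix the coordinates of $x$ in its support, and stop if $g(y,x)=0$.

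Conditionally on the past, each round stops the process with probability at least $p^{-w}$. If $(y,x)\in\operatorname{Sol}(\mathcal H)\setminus\operatorname{Int}(\mathcal H)$, the process cannot stop in the first $k/w$ rounds. This event therefore has probability at most $(1-p^{-w})^{k/w}\le\varepsilon p^{-m}$. Sum over the $p^m$ values of $y$. ∎

The next lemma gives a dimension bound that does not depend on $n$. It uses the general position idea from Lovász's proof of Bollobás's two families theorem [9].

**Lemma 7.** *Let $f_1,\dots,f_N$ be sparse polynomials of degree at most $e\le D$, and let $C_1,\dots,C_N$ be $k$-cubes. Suppose that $f_i$ is not identically zero on $C_i$, while $f_j$ vanishes on $C_i$ for all $j<i$. Then $N\le\binom{3k+e}{e}=O(k^e)$.*

*Proof.* Reduce each $f_i$ modulo the polynomials $\prod_{a\in S}(x_j-a)$, so that it has degree less than $|S|$ in each $x_j$. This preserves its values on $X$ and does not enlarge its degree or support. By fixing at most $w$ more coordinates in $C_i$, we may assume that $f_i$ is a nonzero constant on $C_i$. Now $|\operatorname{fix}(C_i)|\le2k$.

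Let $\overline{C_i}$ be obtained from $C_i$ by letting the free coordinates range over the algebraic closure $\overline{\mathbb F}_p$. A polynomial with all individual degrees less than $|S|$ that is constant on a Cartesian power of $S$ is a constant polynomial. Hence $f_i$ is a nonzero constant on $\overline{C_i}$, and $f_j$ vanishes on $\overline{C_i}$ for $j<i$.

Choose distinct $\tau_1,\dots,\tau_n\in\overline{\mathbb F}_p$ and substitute
$$x_j=z_0+z_1\tau_j+\dots+z_{2k-1}\tau_j^{2k-1}.$$
By Lagrange interpolation, for each $i$ some $(y,z)$ is mapped into $\overline{C_i}$. Evaluating the substituted polynomials at these points gives a triangular matrix with nonzero diagonal, so they are linearly independent. They have degree at most $e$ in $m+2k\le3k$ variables. ∎

## 4. External approximation and Corollary 4

**Proof that $K_{\rm out}=O(L^D)$.** Start with $\mathcal H=\emptyset$. As long as $\operatorname{Int}(\mathcal H)\not\subseteq\operatorname{Sol}(\mathcal G)$, choose a $k$-cube $C_i\subseteq\operatorname{Sol}(\mathcal H)$ and a form $g_i\in\mathcal G$ with a zero in $C_i$, and add $g_i$ to $\mathcal H$.

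The polynomial $f_i=1-g_i^D$ is the indicator of $\{g_i=0\}$. So Lemma 7 applies, and the process stops after $O(k^D)$ steps. At that point
$$\operatorname{Sol}(\mathcal H)\setminus\operatorname{Sol}(\mathcal G)\subseteq\operatorname{Sol}(\mathcal H)\setminus\operatorname{Int}(\mathcal H).$$
For each member of $\mathcal H$, keep an original condition that produced it. The solution set $U$ of this subsystem satisfies $V\subseteq U\subseteq\operatorname{Sol}(\mathcal H)^*$. By Lemma 6, $\mu(U\setminus V)\le\varepsilon$. ∎

**Proof of Corollary 4.** Suppose the density $\delta$ is positive, and take $\varepsilon=\delta/10$. Case (a) of Lemma 5 is then impossible. By Lemma 6, $\operatorname{Sol}(\mathcal G)$ contains a $k$-cube $C$.

On $C$, the lifted form $\ell_i(y)+\sigma_i(x)$ takes at most $r$ values. By (1), $\sigma_i$ has at most $\lfloor(r-1)/q\rfloor$ nonzero coefficients outside $\operatorname{fix}(C)$. So $\phi_i$ differs in at most that many coefficients from an element of $W+\langle x_j:j\in\operatorname{fix}(C)\rangle$. By the separation hypothesis, different $i$ give different elements. Hence $N\le p^{2k}=(10/\delta)^{O(1)}$. ∎

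## 5. Internal approximation

### 5.1 Minimal valid forms

Call a $k$-cube contained in $\operatorname{Sol}(\mathcal G)$ a *certificate*, and let $\Gamma=\operatorname{Int}(\mathcal G)$ be the union of the certificates. By Lemma 6, it suffices to find a small family $\mathcal H$ with
$$\Gamma\subseteq\operatorname{Sol}(\mathcal H)\subseteq\operatorname{Sol}(\mathcal G).$$

A sparse affine form is *valid* if it has no zero in $\Gamma$. Write $g^{j\leftarrow a}$ for the form obtained from $g$ by substituting $a$ for $x_j$. A valid form $g$ is *minimal* if, for each $j$ in its support, there is $a\in S$ such that $g^{j\leftarrow a}$ is not valid. Let $\mathcal M$ be the family of minimal valid forms. Then
$$\Gamma\subseteq\operatorname{Sol}(\mathcal M)\subseteq\operatorname{Sol}(\mathcal G).\tag{3}$$

The first inclusion is immediate. For the second, let $(y,x)\in X$ be a zero of a valid form $g$, for instance a member of $\mathcal G$. If $g$ is not minimal, there is a $j$ in its support such that $g^{j\leftarrow a}$ is valid for every $a\in S$. Taking $a$ to be the $j$th coordinate of $x$ gives a valid form with smaller support that vanishes at $(y,x)$. Repeating this, we reach a member of $\mathcal M$ that vanishes at $(y,x)$.

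For a cube $C$, let $C^{(j)}$ be the cube obtained by freeing $x_j$; it equals $C$ if $x_j$ is already free. A *witness* for a pair $(g,j)$ is a certificate $C$ such that $g$ has a zero in $C^{(j)}$.

If $g\in\mathcal M$ and $j$ is in its support, then $(g,j)$ has a witness: take a certificate containing a zero of some $g^{j\leftarrow a}$. Every such witness has $j\in\operatorname{fix}(C)$, since $g$ has no zero in $C$.

### 5.2 Counting subsets of supports

The following is the main step.

**Proposition 8.** *Let $0\le r\le D$. The number of $r$-element sets contained in the support of some member of $\mathcal M$ is $O(k^{r+\gamma})$.*

*Proof.* We may assume $r\ge1$. Let $\mathcal R$ be the family of these sets, and assume it is nonempty. For each $R\in\mathcal R$, fix an ordering $R=(R_1,\dots,R_r)$ and a form $g_R\in\mathcal M$ whose support contains $R$. Write
$$g_R=\ell_R(y,x)+\sum_{i=1}^r\lambda_i\,x_{R_i},$$
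where the $\lambda_i$ are nonzero and the affine form $\ell_R$ involves none of the $x_{R_i}$.

For each $c\in[r]$, choose a witness $C_{R,c}$ for $(g_R,R_c)$ that **minimizes the size of**
$$T_{R,c}=\{i\in[r]:R_i\in\operatorname{fix}(C_{R,c})\}.$$
Note that $c\in T_{R,c}$.

The *type* of $R$ consists of the vector $\lambda=(\lambda_1,\dots,\lambda_r)$ and, for each $c$, the set $T_{R,c}$ and the values that $C_{R,c}$ gives to $x_{R_i}$ for $i\in T_{R,c}$. There are $O(1)$ types.

*Step 1: a random colouring.* Independently for each $j\in[n]$, give $j$ one of the colours $1,\dots,r$, each with probability $1/(2rk)$, and otherwise leave it uncoloured. Say that $R$ *survives* if

- $R_i$ has colour $i$ for every $i$, and
- every element of $\bigcup_c\operatorname{fix}(C_{R,c})\setminus R$ is uncoloured.

This has probability at least $(2rk)^{-r}\big(1-\tfrac1{2k}\big)^{rk}\ge(4rk)^{-r}$. So we can fix a colouring and a family $\mathcal R'$ of surviving sets, all of the same type, with
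$$|\mathcal R|=O(k^r|\mathcal R'|).\tag{4}$$

*Step 2: choosing a colour.* Choose $c\in[r]$ to maximize $|\{R_c:R\in\mathcal R'\}|$. For $R\in\mathcal R'$, write $C_R=C_{R,c}$ and $T=T_{R,c}$. For $i\in T$, let $\beta_i$ be the value that $C_R$ gives to $x_{R_i}$. The data $\lambda$, $T$ and $\beta$ do not depend on $R\in\mathcal R'$.

Let $N$ be the number of distinct tuples $R_T=(R_i)_{i\in T}$ with $R\in\mathcal R'$, and put $t=r-|T|+1$. Since $c\in T$, the entry $R_c$ takes at most $N$ values. By the choice of $c$, so does every entry $R_i$. Therefore
$$|\mathcal R'|\le N\cdot N^{r-|T|}=N^t.\tag{5}$$

*Step 3: polynomials of lower degree.* Let
$$\Sigma=\{\lambda\cdot b:\ b\in S^r,\ b_i=\beta_i\text{ for all }i\in T\setminus\{c\}\}.$$
Exactly $t$ coordinates of $b$ are free, so $|\Sigma|\ge\min(p,qt+1)$ by (1). For $R\in\mathcal R'$ define
$$Q_R=\prod_{v\in\mathbb F_p\setminus\Sigma}(\ell_R+v).$$
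This polynomial is sparse, has degree at most $e:=\max(0,D-qt)$, and is nonzero exactly where $-\ell_R\in\Sigma$. We claim that, for $R,R'\in\mathcal R'$:

1. $Q_R$ is not identically zero on $C_R$.
2. If $R'_T\ne R_T$, then $Q_{R'}$ vanishes on $C_R$.

For claim 1, take a zero of $g_R$ in $C_R^{(R_c)}$. At this point $-\ell_R\in\Sigma$. Resetting $x_{R_c}$ to $\beta_c$ gives a point of $C_R$ and does not change $\ell_R$.

For claim 2, consider
$$T'=\{i\in[r]:R'_i\in\operatorname{fix}(C_R)\}.$$
If $i\in T'$, then $R'_i$ is an element of $\operatorname{fix}(C_R)$ of colour $i$. Since $R$ survives, this forces $R_i'=R_i$, and hence $i\in T$. As $R'_T\ne R_T$, we conclude that $T'\subsetneq T$.

Now suppose that $Q_{R'}(y,x)\ne0$ for some $(y,x)\in C_R$. Then there is $b\in S^r$, agreeing with $\beta$ on $T\setminus\{c\}$, such that $\ell_{R'}(y,x)+\lambda\cdot b=0$. Obtain $x'$ from $x$ by setting $x'_{R'_i}=b_i$ for every $i$. This does not change $\ell_{R'}$, so $g_{R'}(y,x')=0$.

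For $i\in T'\setminus\{c\}$, the value $b_i=\beta_i$ is the one that $C_R$ prescribes at $R_i'=R_i$. Hence $(y,x')\in C_R^{(R'_c)}$, and $C_R$ is a witness for $(g_{R'},R'_c)$. But it fixes only $|T'|<|T|=|T_{R',c}|$ coordinates in $R'$. This contradicts the choice of $C_{R',c}$ and proves claim 2.

Choose one $R\in\mathcal R'$ for each of the $N$ tuples $R_T$. By the two claims, Lemma 7 gives $N=O(k^e)$. Since $te\le\gamma$, (4) and (5) give $|\mathcal R|=O(k^{r+\gamma})$. ∎

### 5.3 Proof of Theorem 1

We finish with a spanning argument of the kind used in [7]. Consider the polynomials $1-g^D$ for $g\in\mathcal M$.

A monomial occurring in one of them has a support $R$, of some size $r\le D$, that is counted by Proposition 8. Its degree in $y$ is at most $D-r$, so for a given $R$ there are $O(k^{D-r})$ such monomials. The polynomials therefore span a space of dimension at most
$$\sum_{r=0}^D O(k^{r+\gamma})\cdot O(k^{D-r})=O(k^{D+\gamma}).$$

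Choose $\mathcal H\subseteq\mathcal M$ so that the polynomials $1-g^D$, $g\in\mathcal H$, form a basis of this space. A basis has the same common zeros as the whole space, so $\operatorname{Sol}(\mathcal H)=\operatorname{Sol}(\mathcal M)$. By (3) and Lemma 6, the set $U=\operatorname{Sol}(\mathcal H)^*$ satisfies $U\subseteq V$ and $\mu(V\setminus U)\le\varepsilon$. It is defined by $O(L^{D+\gamma})$ conditions. ∎

### 5.4 The cases $S=\mathbb F_p$ and $p\le3$

If $S=\mathbb F_p$, then $\gamma=0$ and Theorem 1 gives $K_{\rm in}=O(L^{p-1})$. This includes $p=2$. The only remaining upper bound in Theorem 3 is $K_{\rm in}=O(L^2)$ for $p=3$ and $S=\{0,1\}$.

If $\Gamma$ is empty, take $U=\emptyset$. Otherwise fix a certificate $C$. Let $z$ be the vector consisting of $y$ and the $x_j$ with $j\in\operatorname{fix}(C)$; it has at most $2k$ coordinates.

Each $g\in\mathcal G$ has no zero in $C$, so by (1) it involves at most one variable outside $z$. If it involves none, then $1-g^2$ is a polynomial of degree at most $2$ in $z$. If it involves $x_j$, then on $X$
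$$1-g^2=A_g(z)+x_jB_g(z),\qquad \deg A_g\le2,\quad\deg B_g\le1 .$$

Let $H$ be the affine hull of the projection of $\Gamma$ to the $z$-coordinates. Choose an affine basis $z^0,\dots,z^d$ of $H$ from this projection, so $d\le2k$. Let $C_i$ be a certificate containing a point that projects to $z^i$.

If $j\notin\operatorname{fix}(C_i)$, then $1-g^2$ vanishes at $z=z^i$ for both values of $x_j$, so $B_g(z^i)=0$. An affine function on $H$ is determined by its values at the points $z^i$. Hence, on the part of $X$ where $z\in H$, the functions $x_jB_g(z)$ span a space of dimension at most $\sum_i|\operatorname{fix}(C_i)|=O(k^2)$. The polynomials of degree at most $2$ in $z$ also span a space of dimension $O(k^2)$.

So there is $\mathcal H\subseteq\mathcal G$ of size $O(k^2)$ with
$$\{z\in H\}\cap\operatorname{Sol}(\mathcal H)=\{z\in H\}\cap\operatorname{Sol}(\mathcal G).$$
This set lies between $\Gamma$ and $\operatorname{Sol}(\mathcal G)$, and $H$ is defined by at most $2k$ affine equations. Substituting $y=\pi(x)$ and applying Lemma 6 gives $K_{\rm in}=O(L^2)$. ∎

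## 6. Lower bounds

In this section we may assume that $\varepsilon$ is small in terms of $p$.

### 6.1 The lower bounds in Theorem 3

Assume $\{0,1\}\subseteq S$. Let $M$ be the largest integer with $p^{-DM}>\varepsilon$, so $M\gg L$. Split $n=DM$ variables into $D$ blocks of size $M$. A *transversal* is a set $J$ with one index in each block. Impose the conditions
$$x_j\in\{0,1\}\ \text{ for all }j,\qquad \sum_{j\in J}x_j\ne D\ \text{ for all transversals }J.$$
The solution set $V$ consists of the $0/1$ vectors that vanish on at least one block. Each point of $S^n$ has measure greater than $\varepsilon$, so any approximating system, internal or external, defines exactly $V$.

If $p=2$, then $V=\{0\}\subseteq\mathbb F_2^M$, which needs $M$ conditions.

Let $p\ge3$, and suppose $(\phi,E)$ holds on $V$ but fails at the indicator vector of a transversal $J$. Deleting any element of $J$ gives a point of $V$, so $\phi$ has a nonzero coefficient at every $j\in J$. Also, $V$ contains all $0/1$ vectors supported on a single block, and $\phi$ is not surjective on $V$. By (1), $\phi$ has fewer than $D$ nonzero coefficients in each block.

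So one condition excludes at most $D^D$ of the $M^D$ transversals. This gives $K_{\rm in},K_{\rm out}\gg L^D$ and completes the proof of Theorem 3. ∎

### 6.2 Proof of Theorem 2

Assume $S=\{0,1,\dots,q\}$, and recall that $h+qs=D$ and $h\ge2$. We first build a system in which some variables range over all of $\mathbb F_p$. We then encode those variables over $S$.

**The system.** Let $M$ be large. Choose a family $\mathcal A$ of $O(\log M)$ subsets of $[M]$ with the following property:
$$\text{if }j\in P\subseteq[M]\text{ and }|P|\le p,\text{ then }A\cap P=\{j\}\text{ for some }A\in\mathcal A.\tag{6}$$
Independent uniformly random subsets work, since there are at most $p(M+1)^p$ pairs $(j,P)$ and a random subset serves a given pair with probability at least $2^{-p}$.

Let $\mathcal V$ be the $\mathbb F_p$-span of the following functions of $a=(a_0,\dots,a_s)\in[M]^{s+1}$:
$$\mathbf 1[a_0=j],\qquad \mathbf 1[a_0\in A,\ a_c=j]\qquad(j\in[M],\ A\in\mathcal A,\ c\in[s]).$$
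It contains the constant function $1$. Put $Y=\mathcal V^h$, so that $d:=\dim Y=O(M\log M)$.

The variables are $y=(v_1,\dots,v_h)\in Y$ and $x_{c,e,i}\in S$, for $c\in[s]$, $e\in[M]^h$ and $i\in[M]$. For all $e_0,\dots,e_s\in[M]^h$ and $i_1,\dots,i_s\in[M]$, impose the condition
$$\sum_{b=1}^h v_b\big(e_0(b),\dots,e_s(b)\big)+\sum_{c=1}^s x_{c,e_c,i_c}\ne0.\tag{7}$$
The left side is a linear form in $(y,x)$.

**Safe cubes.** Call $y$ *Boolean* if each $v_b$ takes only the values $0$ and $1$. For Boolean $y$, the left side of (7), read as an integer, lies between $0$ and $h+qs=p-1$. So (7) fails only if every term is zero. Consequently the following sets, which we call *safe cubes*, consist of solutions.

- **(A)** Fix a Boolean $y$ with $v_b\equiv1$ for some $b$. Leave $x$ free.
- **(B)** Choose $c\in[s]$ and sets $J_1,\dots,J_h\subseteq[M]$ of size at most $p$. Fix a Boolean $y$ such that, for each $b$, $v_b(a)=0$ implies $a_c\in J_b$. Fix $x_{c,e,i}=1$ for all $e\in J_1\times\dots\times J_h$ and $i\in[M]$. Leave the other $x$-variables free.

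A safe cube fixes at most $p^hM$ of the $x$-variables.

**Targets.** For each choice of $e_0,\dots,e_s,i_1,\dots,i_s$, define a *target* $(y^\circ,x^\circ)$ as follows. Put
$$v_b^\circ=1-\mathbf 1[a_0=e_0(b)]\qquad(b\in[h]).$$
Let $x^\circ$ be $0$ at the $s$ variables $x_{c,e_c,i_c}$ and $1$ elsewhere. Each target violates its own condition (7), and there are $M^{h(s+1)+s}$ distinct targets.

**Lemma 9.** *Let $F$ be a linear form in $(y,x)$. There are at most $p^{h+s}$ targets at which $F$ takes a value that it takes on no safe cube.*

*Proof.* Write $F=\sum_b\psi_b(v_b)+\sigma(x)$. We may assume that $F$ omits some value on the union of the safe cubes. Define
$$P_b=\{j:\psi_b(\mathbf 1[a_0=j])\ne0\},\qquad P_{b,c,A}=\{j:\psi_b(\mathbf 1[a_0\in A,\ a_c=j])\ne0\}.$$

Each of these sets has fewer than $D$ elements. To see this, put $v_{b'}=1$ for $b'\ne b$, and let $v_b$ run over all subset sums of the indicators in question. The indicators are disjointly supported and $h\ge2$, so we stay in cubes of type (A). If $\psi_b$ were nonzero on $D$ of the indicators, then $F$ would take every value by (1). Similarly, $\sigma$ involves fewer than $D$ variables.

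Let $(y^\circ,x^\circ)$ be a target at which $F$ takes an omitted value. We prove two facts.

*First, $e_0(b)\in P_b$ for every $b$.* Otherwise, replacing $v_b^\circ$ by $1$ would preserve the value of $F$ and give a point in a cube of type (A).

*Second, $\sigma$ involves $x_{c,e_c,i_c}$ for every $c\in[s]$.* Fix $c$. By (6), choose $A_b\in\mathcal A$ with $A_b\cap P_b=\{e_0(b)\}$, and put $J_b=P_{b,c,A_b}$. We have two expansions
$$\mathbf 1[a_0\in A_b]=\sum_{j\in A_b}\mathbf 1[a_0=j]=\sum_{j\in[M]}\mathbf 1[a_0\in A_b,\ a_c=j].$$
Applying $\psi_b$ to both gives
$$\psi_b(\mathbf 1[a_0=e_0(b)])=\psi_b(\mathbf 1[a_0\in A_b,\ a_c\in J_b]).$$
Define $y$ by $v_b=1-\mathbf 1[a_0\in A_b,\ a_c\in J_b]$ for each $b$. Then $F(y,x^\circ)=F(y^\circ,x^\circ)$.

Now change $x^\circ_{c,e_c,i_c}$ from $0$ to $1$. All variables with first index $c$ are then equal to $1$, so with this $y$ we obtain a point in a cube of type (B). The value of $F$ must therefore have changed, which proves the second fact.

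A target is determined by $e_0$ and its $s$ zero variables. By the two facts, there are at most $p^h\cdot p^s$ possibilities. ∎

**Encoding over $S$.** Identify $Y$ with $\mathbb F_p^d$. Replace each coordinate of $y$ by the sum of a block of $p+p^2$ new $S$-valued variables, and call the last $p^2$ variables of each block *spare*. Then (7) becomes a system of conditions on some $S^n$. Let $V$ be its solution set.

Lift each target to a point of $S^n\setminus V$ by using zeros and ones in the first $p$ variables of each block, with all spare variables equal to $0$.

Choose $M=\lfloor\eta L/\log L\rfloor$, where $\eta=\eta(p)>0$ is small enough that
$$p^{-((p+p^2)d+p^hM+D)}>\varepsilon.\tag{8}$$
This is possible because $d=O(M\log M)$.

Let $(\phi,E)$ be one condition of a system whose solution set $U\subseteq V$ satisfies $\mu(V\setminus U)\le\varepsilon$. In each block, the pigeonhole principle gives $D$ spare variables with the same coefficient in $\phi$. Let $\psi$ be the linear form on $Y$ with these $d$ common coefficients. Let $\sigma$ be the part of $\phi$ on the variables $x_{c,e,i}$, and put $F=\psi(y)+\sigma(x)$.

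Suppose that the lift $\xi$ of a target $(y^\circ,x^\circ)$ violates $(\phi,E)$. Given any $y\in Y$, start from the block variables of $\xi$ and switch some of the chosen spare variables to $1$, so that the block sums become $y$. With this setting of the block variables,
$$\phi-\phi(\xi)=F(y,x)-F(y^\circ,x^\circ)\qquad\text{for every }x.$$

Suppose further that $F$ takes the value $F(y^\circ,x^\circ)$ on some safe cube. By (2), it does so on at least a $p^{-D}$ fraction of that cube. Encode the cube's $y$ as above. We obtain points of $V$ at which $\phi=\phi(\xi)\notin E$, and their total density is at least the left side of (8). This contradicts $\mu(V\setminus U)\le\varepsilon$.

So $F$ takes the value $F(y^\circ,x^\circ)$ on no safe cube. The form $F$ does not depend on the target, so by Lemma 9 the condition $(\phi,E)$ excludes at most $p^{h+s}$ lifted targets. Since $U\subseteq V$, every lifted target must be excluded. Hence
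$$K_{\rm in}\ge p^{-(h+s)}M^{h(s+1)+s}\gg(L/\log L)^{h(s+1)+s}.$$
This proves Theorem 2. ∎
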